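# Persistence in preferential attachment trees with vertex death: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lodewijks proved two main theorems on the maximum degree in preferential attachment trees with vertex death, one for infinite and one for finite lifetimes, by two unrelated methods. We derive both from the same two elementary lemmas. The proof is self-contained and uses no limit theorem for general branching processes. It also strengthens the finite lifetime theorem: the death rates need not converge, a technical assumption disappears, and the conclusion holds for the $m$-th largest degree.

## 1. Introduction

### The model

Fix rates $b_i>0$ and $d_i\ge0$ for $i\ge 0$, and put $q_i=b_i+d_i$. Deijfen's model [4] starts at step 1 with one alive vertex, labelled 1. The degree of a vertex is its number of children. To pass from step $n$ to step $n+1$, choose an alive vertex, giving weight $q_i$ to each vertex of degree $i$. If the chosen vertex has degree $i$, it dies with probability $d_i/q_i$. Otherwise it gets an alive child, labelled $n+1$.

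Let $\mathcal S$ be the event that some vertex is alive at every step. We assume $\mathbb P(\mathcal S)>0$ and write $\mathbb P_{\mathcal S}=\mathbb P(\cdot\mid\mathcal S)$. At step $n$, let $O_n$ be the smallest alive label. Let $I_n^{(m)}$ be the label of the alive vertex with the $m$-th largest degree, with ties broken in favour of smaller labels. If fewer than $m$ vertices are alive, put $I_n^{(m)}=1$.

Define
$$
\varphi(j)=\sum_{i<j}\frac1{q_i},\qquad \rho(j)=\sum_{i<j}\frac{d_i}{q_i},\qquad \mu(s)=\sum_{j\ge1}\prod_{i<j}\frac{b_i}{q_i+s},
$$
$$
p=\prod_{i\ge0}\frac{b_i}{q_i},\qquad R=\inf_i q_i .
$$
Extend $\varphi$ and $\rho$ to $[0,\infty)$ by linear interpolation. Note that $p=0$ if and only if $\rho(\infty)=\infty$, which is condition (F-D) of [13].

As in both theorems of [13], **we assume throughout that $\varphi(\infty)=\infty$**, which is condition (N-E) there. The other conditions are:

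- **(FL)** $\mu(s)<\infty$ for some $s>0$.
- **(Ma)** There are $0<\theta<\lambda$ with $\mu(\lambda)=1$ and $\mu(\theta)<\infty$.
- **(CV)** $\sum_i q_i^{-2}<\infty$.

### Results

**Theorem A.** *Assume (FL). The following hold $\mathbb P_{\mathcal S}$-almost surely, for every $m\geq1$.*

*(a) $O_n$ converges to a limit $O$, which is finite if $p>0$ and infinite if $p=0$. More precisely, if $p>0$, then $O$ is the label of the $\kappa$-th vertex to be born, where the variable $\kappa$ constructed in Section 2 is geometric with parameter $p$ under $\mathbb P$.*

*(b) If $p>0$ and (CV) fails, then $I_n^{(m)}$ has no finite limit.*

*(c) If $p>0$ and (CV) holds, then $I_n^{(m)}$ is eventually constant, and $\deg_n(I_n^{(1)})>\dots>\deg_n(I_n^{(m)})$ for all large $n$.*

This is [13, Theorem 2.1], where (FL) is a standing assumption. Table 1 of [13] lists (b), and the finiteness of $O$ for $p>0$, without (FL). Section 6 covers that reading too.

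One correction to the original statement is needed. It says that $O$ itself is geometric with parameter $p$, which is false in general. For example, take $b_i=i+1$, $d_0=1$ and $d_i=0$ for $i\ge1$. Then $p=1/2$, but $O=1$ on $\mathcal S$. Part (a) is the corrected form.

For the second theorem, put $h=\rho\circ\varphi^{-1}$ on $[0,\infty)$ and $h=0$ on $(-\infty,0)$. This function is continuous and has slope $d_i$ on $[\varphi(i),\varphi(i+1)]$. Under (Ma), define $x_n\geq 0$ and $a_n\ge1$ by
$$
\lambda x_n+h(x_n)=\log n,\qquad a_n=e^{h(x_n)}=ne^{-\lambda x_n}.
$$

**Theorem B.** *Assume (Ma), (CV) and $\sup_i d_i<\infty$. For every $m\ge1$, the sequences*
$$
\log\big(I_n^{(m)}/a_n\big)\qquad\text{and}\qquad \varphi\big(\deg_n(I_n^{(m)})\big)-x_n
$$
*are tight under $\mathbb P_{\mathcal S}$. This remains true if dead vertices are included in the ranking. If also $\limsup_i d_i<R$, then $\log(O_n/a_n)$ is tight, and hence so is $I_n^{(m)}/O_n$.*

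Theorem 2.6 of [13] is the case $m=1$, $p=0$, $d_i\to d^*<R$, under a further hypothesis called Assumption $\mathcal K_\alpha$. At the end of Section 5 we check that the centrings agree and that this hypothesis always holds. Theorem B also contains Remarks 2.7 and 2.8 of [13].

### Previous work

Without death, persistence of the maximum degree was studied by Dereich and Mörters [5], Galashin [7], Banerjee and Bhamidi [2], and Iyer [11]. Iyer proved Theorem A(b,c) for $d\equiv0$ and $m=1$. Adapting an example of Galganov and Ilienko [8], he later showed that (FL) cannot simply be dropped from (c) [12]. With death, Heydenreich and Lodewijks [9] gave conditions under which $I_n^{(1)}/O_n\to\infty$ in probability.

The only earlier proofs of the two theorems that we know of are those in [13].

- For infinite lifetimes, [13] counts the vertices that catch up with their predecessors. This takes union bounds over the Ulam–Harris tree and a stopping-time decomposition into several cases, written out for $m=2$.
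- For finite lifetimes, it uses the limit theorems of Nerman [15] and Doney [6], several lemmas from [9], a third-order expansion of the lifetime distribution, and three separate time-window estimates.

### What is new

We list the vertices in order of birth, so that their lives form one i.i.d. sequence, and we prove two facts.

1. For an alive vertex, $\varphi(\text{degree})$ equals its age up to an error with exponential tails. The error bound is independent of its final degree.
2. The $k$-th birth occurs at time $\lambda^{-1}\log k+O(1)$. Theorem A needs only the easier lower bound.

After this the genealogy plays no role. Theorem A(c) follows from one application of Borel–Cantelli, for all $m$ at once. Theorem B follows from one binomial count and two union bounds. We use only textbook probability: the strong law, zero–one laws, basic martingale theory, Fourier inversion and the Galton–Watson extinction criterion.

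Several ingredients are borrowed. The embedding is due to Athreya and Karlin [1], and the martingale in Lemma 2 is Nerman's [15]. The scale $\varphi$ is used in [2, 5]. Treating vertices as independent growth processes started at roughly logarithmic times is the viewpoint of [14]. The role of symmetry in (b) is as in [10, 11], and estimate (9) is the argument of Breiman's lemma [3].

## 2. Construction in birth order

A *life* consists of independent variables $D,E_0,E_1,\dots$, where $E_i$ is exponential with rate $q_i$, and $D\in\{0,1,\dots,\infty\}$ satisfies
$$
\mathbb P(D\ge j)=\prod_{i<j}b_i/q_i .
$$
Put $S_j=\sum_{i<j}E_i$. Since $\varphi(\infty)=\infty$, we have $S_j\to\infty$ a.s. A vertex with this life has children at the ages $S_j$ with $1\le j\le D$, and dies at age $L=S_{D+1}$. If $D=\infty$, which has probability $p$, then $L=\infty$ and we call the vertex *immortal*. The variable
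$$
Y(s)=\sum_{j\ge1}\mathbf 1_{\{D\ge j\}}e^{-sS_j}
$$
has mean $\mu(s)$.

Take an i.i.d. sequence of lives. We mark the quantities of the $k$-th life with an index $k$, and let $\mathcal F_n$ be the $\sigma$-field of the first $n$ lives. Put $\kappa=\inf\{k:D_k=\infty\}$.

We keep a list $\Pi_n$ of pending birth times, starting from $\Pi_0=\{0\}$. For $n\ge1$, let $\sigma_n=\min\Pi_{n-1}$. Obtain $\Pi_n$ by removing $\sigma_n$ and adding the times $\sigma_n+S^n_j$ for $1\le j\le D_n$. If $\Pi_{n-1}$ is empty, put $\sigma_n=\infty$ and $\Pi_n=\varnothing$. *Vertex $k$* is born at time $\sigma_k$ and lives the $k$-th life. Note that $\sigma_k$ is $\mathcal F_{k-1}$-measurable.

Every newborn receives a fresh life. So, by lack of memory, each alive vertex of degree $i$ independently gives birth at rate $b_i$ and dies at rate $d_i$. The jump chain is therefore the model of Section 1. Step $n$ takes place at the time $\tau_n$ of the $n$-th event (birth or death), with $\tau_1=0$.

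At most $k-1$ deaths precede the $k$-th birth. Hence $\mathcal S=\{\sigma_k<\infty\text{ for all }k\}$, and on $\mathcal S$,
$$
k\le \text{label of vertex }k\le 2k-1,\qquad \sigma_{\lceil n/2\rceil}\le\tau_n\le\sigma_n. \tag{1}
$$

## 3. Two lemmas

Call $\varphi(\text{degree})$ the *score* of a vertex. Ranking by score is the same as ranking by degree. For one life, put
$$
M_j=S_j-\varphi(j),\qquad U=\sup_{j\ge0}\big(\varphi(j)-S_j\big),\qquad V=\sup_{j\geq0}\big(S_{j+1}-\varphi(j)\big),\qquad X=\varphi(D).
$$
The nonnegative pair $(U,V)$ is independent of $X$. A vertex of age $s$ and degree $j$ has $S_j\le s$, and also $s<S_{j+1}$ if it is alive. Therefore
$$
\text{score}\le\min(s+U,\,X),\qquad \text{score}\ge s-V\ \text{ if alive},\qquad X-U\le L\le X+V. \tag{2}
$$

**Lemma 1.** *Assume (CV). Then $M_j$ converges a.s. to a limit $M$ whose law has no atoms. Moreover, $\mathbb Ee^{sU}<\infty$ for all $s>0$, and $\mathbb Ee^{sV}<\infty$ for $0<s<R$.*

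*Proof.* By (CV), $q_i\to\infty$, $R>0$, and the martingale $M_j$ is bounded in $L^2$. Its limit $M$ has no atoms because $E_0$ is independent of $M-E_0$. For every real $s<R$,
$$
\mathbb Ee^{sM_j}=\prod_{i<j}\frac{e^{-s/q_i}}{1-s/q_i}=\prod_{i<j}\big(1+O(q_i^{-2})\big)
$$
is bounded in $j$. Doob's inequality gives $\mathbb P(\sup_j sM_j>y)\le C_se^{-y}$. The moment bounds follow, since $U=\sup_j(-M_j)$ and $V\le\sup_jM_j+1/R$. ∎

In the next lemma, $O(\cdot)$ may hide a finite random constant.

**Lemma 2.** *Almost surely on $\mathcal S$:*

*(i) If $\lambda>0$ and $\mu(\lambda)\le1$, then $\sigma_n\ge\lambda^{-1}\log n-O(1)$.*

*(ii) If (Ma) and (CV) hold and $\sup_i d_i<\infty$, then $\sigma_n=\lambda^{-1}\log n+O(1)$.*

*Proof.* (i) Let $W_n=\sum_{t\in\Pi_n}e^{-\lambda t}$. Then
$$
W_{n+1}=W_n+e^{-\lambda\sigma_{n+1}}\big(Y_{n+1}(\lambda)-1\big).
$$
So $W_n$ is a nonnegative supermartingale, and it is a.s. bounded.

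The family tree is a Galton–Watson tree whose offspring number $D$ is not identically 1. Thus $\mathbb P(\mathcal S)>0$ forces $\mathbb ED>1$. Choose $t_0,\delta>0$ such that the mean number of children a vertex has by age $t_0$ exceeds $1+\delta$. By the strong law, the first $n$ vertices have at least $(1+\delta)n$ such children when $n$ is large. At least $\delta n$ of their birth times are still in $\Pi_n$, and each is at most $\sigma_n+t_0$. Hence, on $\mathcal S$ and for large $n$,
$$
W_n\ge\delta n\,e^{-\lambda(\sigma_n+t_0)}. \tag{3}
$$
Since $W_n$ is bounded, (i) follows.

(ii) *A moment bound.* Choose $\beta\in(1,2]$ with $(1-1/\beta)\sup_id_i<\lambda-\theta$. Since $b_i\to\infty$, for large $i$ we have
$$
\Big(1+\frac{d_i+\beta\lambda}{b_i}\Big)^{1/\beta}=1+\frac{d_i/\beta+\lambda}{b_i}+O(b_i^{-2})\ \ge\ 1+\frac{d_i+\theta}{b_i}.
$$
Minkowski's inequality then gives
$$
\|Y(\lambda)\|_\beta\le\sum_{j\ge1}\prod_{i<j}\Big(1+\frac{d_i+\beta\lambda}{b_i}\Big)^{-1/\beta}\le C\mu(\theta)<\infty .
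$$

*The sequence $W_n$ stays away from zero.* With the convention $0/0=0$, put
$$
\eta_n=\min\{\tfrac12,\ e^{-\lambda\sigma_{n+1}}/W_n\},\qquad \Delta_n=\eta_n\big(Y_{n+1}(\lambda)-1\big)\ge-\tfrac12 .
$$
Here $\eta_n$ is $\mathcal F_n$-measurable and $\mathbb E[\Delta_n\mid\mathcal F_n]=0$. For $u\ge-1/2$,
$$
\frac1{1+u}=1-u+\frac{u^2}{1+u}\le1-u+2|u|^\beta .
$$
So $\mathbb E[(1+\Delta_n)^{-1}\mid\mathcal F_n]\le1+C\eta_n^\beta$, with $C=2\,\mathbb E|Y(\lambda)-1|^\beta$. Consequently
$$
\prod_{n<N}\frac1{(1+\Delta_n)(1+C\eta_n^\beta)}
$$
is a nonnegative supermartingale in $N$, and it is a.s. bounded. On $\mathcal S$, inequality (3) gives $\eta_n=O(1/n)$. Thus $\prod_n(1+C\eta_n^\beta)<\infty$, and $1+\Delta_n=W_{n+1}/W_n$ for large $n$. It follows that $1/W_n$ is bounded on $\mathcal S$.

*Conclusion.* Every time in $\Pi_n$ is at least $\sigma_n$, and is the birth time of a child of one of the first $n$ vertices. Hence, on $\mathcal S$,
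$$
e^{(\lambda-\theta)\sigma_n}W_n\le\sum_{t\in\Pi_n}e^{-\theta t}\le\sum_{k\le n}e^{-\theta\sigma_k}Y_k(\theta).
$$
We have $e^{-\theta\sigma_k}=O(k^{-\theta/\lambda})$ by (i), and $\sum_{k\le n}Y_k(\theta)=O(n)$ by the strong law. Summing over dyadic blocks shows that the right side is $O(n^{(\lambda-\theta)/\lambda})$. As $1/W_n$ is bounded, $\sigma_n\le\lambda^{-1}\log n+O(1)$. ∎

## 4. Proof of Theorem A

By (FL) and dominated convergence, $\mu(\lambda)\le1$ for some $\lambda>0$. Lemma 2(i) and (1) give $\tau_n\to\infty$ on $\mathcal S$. So on $\mathcal S$ every vertex is born, every mortal vertex eventually dies, and the degree of every immortal vertex tends to infinity. If $p>0$, infinitely many vertices are immortal.

**(a)** If $p=0$, every vertex dies, so $O_n\to\infty$. If $p>0$, then $O_n$ is eventually the label of vertex $\kappa$. The index $\kappa$ is geometric because the lives are i.i.d.

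**(b)** Fix $k$ and a set $F$ of $m$ other indices, and put $\Gamma_j=S_j^k-\max_{l\in F}S_j^l$. We claim that
$$
\limsup_{j\to\infty}\Gamma_j=\infty\quad\text{a.s.} \tag{4}
$$
Let $v_j=\sum_{i<j}q_i^{-2}$, which tends to infinity. For $l\in F$, the characteristic function of $S_j^k-S_j^l$ is
$$
\prod_{i<j}(1+t^2/q_i^2)^{-1}\le(1+v_jt^2)^{-1}.
$$
By Fourier inversion, the density of $S_j^k-S_j^l$ is at most $1/(2\sqrt{v_j})$. By symmetry, $\mathbb P(\Gamma_j>0)=1/(m+1)$. So for every $y>0$,
$$
\mathbb P(\Gamma_j>y)\ge\frac1{m+1}-\frac{my}{\sqrt{v_j}}\longrightarrow\frac1{m+1}.
$$
Hence $\Gamma_j>y$ infinitely often with probability at least $1/(m+1)$. Letting $y\to\infty$ shows that the event in (4) has positive probability. It is a tail event, so (4) follows from Kolmogorov's zero–one law.

Almost surely, (4) holds for all $k$ and $F$ at once. A mortal vertex cannot hold rank $m$ forever. If $k$ is immortal, take $F$ to consist of $m$ other immortal vertices. By (4), for infinitely many $j$, all of them reach degree $j$ before $k$ does. So at arbitrarily late steps, $k$ is not among the top $m$.

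**(c)** By Lemma 1, $\mathbb P\big(U_k>(2\lambda)^{-1}\log k\big)\le k^{-2}\,\mathbb Ee^{4\lambda U}$, which is summable. Borel–Cantelli and Lemma 2(i) give
$$
\sigma_k-U_k\to\infty . \tag{5}
$$

Define the *lag* of a vertex born by step $n$ to be $\tau_n$ minus its score. A larger degree means a smaller lag. By (2), the lag of vertex $k$ is always at least $\sigma_k-U_k$.

If $k$ is immortal and has degree $j$, its lag lies between $\sigma_k+M_j^k$ and $\sigma_k+M^k_{j+1}+1/q_j$. So its lag converges to
$$
\xi_k=\sigma_k+M^k\ge\sigma_k-U_k .
$$
These limits are a.s. distinct on $\mathcal S$. Indeed, for $k<l$, both $\xi_k$ and $\sigma_l$ are $\mathcal F_{l-1}$-measurable, while $M^l$ is independent of $\mathcal F_{l-1}$ and has no atoms.

By (5), we can list the immortal vertices as $k_1,k_2,\dots$ with $\xi_{k_1}<\xi_{k_2}<\cdots$. Again by (5), only finitely many vertices ever have lag below $\xi_{k_m}+1$. Among these, the mortal ones die and the lags of the others converge to distinct limits. Thus, for all large $n$, the top $m$ alive vertices are $k_1,\dots,k_m$, with strictly decreasing degrees. ∎

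## 5. Proof of Theorem B

Fix $m$ and $\varepsilon>0$. Write $x=x_n$ and $a=a_n$, and note that $x\to\infty$. All constants below are deterministic and do not depend on $n$ or $k$. The symbol $\asymp$ means equality up to positive constant factors.

Since $\sum_i(d_i/q_i)^2<\infty$ and each $d_i/q_i<1$,
$$
\mathbb P(D\ge j)=\prod_{i<j}(1-d_i/q_i)\asymp e^{-\rho(j)}.
$$
Also $0\le\rho(j+1)-\rho(j)\le1$, and $h$ is Lipschitz. It follows that
$$
\mathbb P(X\ge u)\asymp e^{-h(u)}\ \text{ uniformly in }u\in\mathbb R,\qquad \mathbb P(X\ge x+y)\asymp\frac1a\ \text{ for each fixed }y\in\mathbb R. \tag{6}
$$

Let $s_k=\tau_n-\sigma_k$ be the age of vertex $k$ at step $n$, which is negative if $k$ is not yet born. By (1) and Lemma 2(ii), $s_k-\lambda^{-1}\log(n/k)$ is a.s. bounded on $\mathcal S$, uniformly in $n$ and $k$. Recall that $n=ae^{\lambda x}$. So there are a constant $B$ and an event $G\subseteq\mathcal S$, with $\mathbb P(\mathcal S\setminus G)\le\varepsilon$, on which
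$$
\big|s_k-x+\lambda^{-1}\log(k/a)\big|\le B\qquad\text{for all }n,k. \tag{7}
$$

**Step 1: at least $m$ alive vertices have score at least $x-O(1)$.** Choose $c$ with $\mathbb P(U<c,\,V<c)>0$. Call $k$ *good* if
$$
U_k<c,\qquad V_k<c,\qquad X_k\ge x+B+c .
$$
These events are independent over $k$. By (6), their common probability is at least $c'/a$ for some $c'>0$. The number of good $k\in[a,Ka]$ is therefore binomial, with mean at least $c'(K-2)$. By Chebyshev's inequality, we can fix $K$ so that this number is at least $m$ with probability at least $1-\varepsilon$.

On $G$, by (7) and (2), each good $k\in[a,Ka]$ satisfies
$$
x-B-\lambda^{-1}\log K\le s_k\le x+B<L_k .
$$
So for large $n$ it is born and alive at step $n$. By (2), its score is at least $x-y$, where $y=B+c+\lambda^{-1}\log K$.

**Step 2: every vertex with such a score has index of order $a$ and score $x+O(1)$.** For $z\ge-y$, let $A_k(z)$ be the event that $G$ holds and that vertex $k$, alive or dead, is present at step $n$ with score at least $x+z$. By (2) and (7), this event implies
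$$
X_k\ge x-y\qquad\text{and}\qquad U_k\ge z-B+\lambda^{-1}\log(k/a).
$$
These two conditions are independent. By (6) and Markov's inequality for $e^{2\lambda U}$,
$$
\mathbb P(A_k(z))\le\frac Ca\min\Big\{1,\Big(\frac{ae^{-\lambda z}}k\Big)^2\Big\}, \tag{8}
$$
where $C$ does not depend on $z$. For every $w>0$, we have $\sum_{k\ge1}\min\{1,(w/k)^2\}\le2w$ and $\sum_{k>w}k^{-2}\le2/w$. So (8) gives, for $J\geq1$,
$$
\sum_{k\geq 1}\mathbb P(A_k(z))\le2Ce^{-\lambda z},\qquad \sum_{k\notin[a/J,\,Ja]}\mathbb P(A_k(-y))\le\frac{C(1+2e^{2\lambda y})}J .
$$
Choose $z$ and $J$ so that both bounds are at most $\varepsilon$.

Combine this with Step 1. For large $n$, on $\mathcal S$ and outside an event of probability at most $4\varepsilon$, the top $m$ vertices have scores in $[x-y,x+z]$ and indices in $[a/J,Ja]$. This holds whether or not dead vertices are ranked. By (1), their labels lie in $[a/J,2Ja]$. Since $\varepsilon$ is arbitrary, the first two sequences are tight.

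**Step 3: no much older vertex is alive.** Suppose $\limsup_id_i<\gamma<R$. The slope of $h$ is at most $\gamma$ outside a bounded interval, so $h(x)-h(x-v)\le\gamma v+C_1$ for all $v\ge0$. Using (2), the independence of $X$ and $V$, (6) and Lemma 1, we get
$$
\mathbb P(L\ge x-B)\le\mathbb P(X\ge x-B-V)\le C_2\,\mathbb Ee^{-h(x-B-V)}\le C_3\,e^{-h(x)}\,\mathbb Ee^{\gamma V}=\frac{C_4}a. \tag{9}
$$
On $G$, every vertex $k\le a$ has $s_k\geq x-B$. So for $J\ge1$, the probability that $G$ holds and some vertex $k\le a/J$ is alive at step $n$ is at most $C_4/J$. By (1),
$$
\mathbb P\big(\mathcal S\cap\{O_n\le a/J\}\big)\le\varepsilon+C_4/J .
$$
Since also $O_n\le I_n^{(1)}$, the sequence $\log(O_n/a_n)$ is tight. ∎

### Recovering the statement in [13]

Suppose $d_i\to d^*$. The function $\mathcal K_\alpha$ of [13] is $\mathcal K(u)=h(u)-d^*u$. Assumption $\mathcal K_\alpha$ asks for a nonnegative function $r$ such that
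$$
\mathcal K(y(t))-\mathcal K(r(t))=O(1),\qquad\text{where }\ y(t)=\frac{\lambda t-\mathcal K(r(t))}{\lambda+d^*}.
$$
Such a function always exists: if $r(t)$ solves $\lambda r+h(r)=\lambda t$, then $y(t)=r(t)$.

Now take any admissible $r$, and put $t=\lambda^{-1}\log n$. Then
$$
\lambda y(t)+h(y(t))=(\lambda+d^*)y(t)+\mathcal K(y(t))=\log n+O(1).
$$
The function $u\mapsto\lambda u+h(u)$ has slope at least $\lambda$, so $y(t)=x_n+O(1)$. Hence
$$
x_n=\frac{\log n-\mathcal K(r(t))}{\lambda+d^*}+O(1),\qquad \log a_n=\log n-\lambda x_n=\frac{d^*\log n+\lambda\,\mathcal K(r(t))}{\lambda+d^*}+O(1).
$$
These are exactly the centrings in [13, Theorem 2.6], which therefore follows from Theorem B.

## 6. Complement: Theorem A(b) without (FL)

Let $p>0$ and drop (FL). On $\mathcal S$, the limit $O$ is still finite, since it is at most the label of vertex $\kappa$.

The proof of (b) used (FL) only to get $\tau_n\to\infty$. It remains to treat the event $\mathcal E=\mathcal S\cap\{\sup_n\tau_n<\infty\}$. We begin as in [12]. On $\mathcal E$, each vertex has bounded degree in the discrete chain, because $S_j\to\infty$. The degrees are a.s. not uniformly bounded on $\mathcal E$. Otherwise the total jump rate at step $n$ would be $O(n)$, and the holding times would have infinite sum. So on $\mathcal E$, for every $j$, infinitely many vertices reach degree $j$.

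Fix $j$ and $K$. Let $A$ be the event that, in the discrete chain, some vertex with label above $K$ reaches degree $j$ and is never killed. Whenever a vertex with label above $K$ reaches degree $j$, the conditional probability of $A$ given the history of the chain is at least $\prod_{i\ge j}b_i/q_i\ge p$. By Lévy's zero–one law, $A$ holds a.s. on $\mathcal E$.

Since $K$ is arbitrary, infinitely many vertices reach degree $j$ and stay alive. Taking $j$ larger than the final degree of a given vertex shows that this vertex cannot hold rank $m$ forever. ∎
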